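\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[Regular weights and the extension operator for the circle]{An elementary proof of the sharp Ahlfors-David regular weighted bounds for the circular extension operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Rea}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
T. Orponen showed that the logarithm in a weighted extension inequality of Bennett, Carbery, Soria and Vargas is needed for an $s$-Ahlfors-David regular weight on the circle exactly when $s = 1/2$. This note gives a short proof of his theorem. Both the upper and the lower bound come from cutting the circle in half and expanding a square, and the only special integral needed is Fresnel's. The conclusion is obtained for all large radii, rather than along a sequence.
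\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be arc length on the unit circle $S^{1} \subset \R^{2}$, and write
\[ \widehat{g d\sigma}(x) = \int_{S^{1}} e^{-2\pi i x \cdot \xi} g(\xi) \, d\sigma(\xi) \]
for the Fourier extension of $g \in L^{2}(\sigma)$. Given a finite Borel measure $\mu$ on $S^{1}$ and $R \geq 2$, the problem considered here is to find the size of
\[ \calE(\mu,R) := \sup_{\|g\|_{L^{2}(\sigma)} = 1} R \int |\widehat{g d\sigma}(Rx)|^{2} \, d\mu(x). \]
Bennett, Carbery, Soria and Vargas \cite{BCSV} proved that
\begin{equation}\label{bcsv} \calE(\mu,R) \lesssim M_{R}(\mu)\log R, \qquad M_{R}(\mu) := \sup_{R^{-1} \leq \alpha \leq R^{-2/3}} \frac{\mu(T(\alpha,\alpha^{2}R))}{\alpha}, \end{equation}
where the supremum also runs over all rectangles $T(\alpha,\alpha^{2}R)$ with side lengths $\alpha$ and $\alpha^{2}R$.

Orponen \cite{O} determined when the logarithm is needed among the \emph{$s$-Ahlfors-David regular} measures, that is, those satisfying
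\begin{equation}\label{regular} \mu(B(x,t)) \sim t^{s}, \qquad x \in \spt \mu, \quad 0 < t \leq \diam(\spt \mu). \end{equation}
(A point mass satisfies this vacuously, and is counted as $0$-regular only.) The upper bound in \eqref{regular} extends to all $x \in \R^{2}$ and $t > 0$. Throughout, the constants in $\lesssim$ and $\sim$ may depend on $s$ and on the constants in \eqref{regular}, and $R$ is large in terms of $\mu$. The following computation is from \cite{O}.

\begin{proposition}\label{constants} If $\mu$ is $s$-Ahlfors-David regular on $S^{1}$, then $M_{R}(\mu) \sim R^{1 - s}$ for $0 \leq s \leq 1/2$, and $M_{R}(\mu) \sim R^{(2 - s)/3}$ for $1/2 \leq s \leq 1$. \end{proposition}

The main theorem of \cite{O} asserts the next estimate for some arbitrarily large values of $R$. The proof below gives it for all of them.

\begin{thm}\label{main} Let $\mu$ be an $s$-Ahlfors-David regular measure on $S^{1}$, $0 \leq s \leq 1$. For every sufficiently large $R$,
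\[ \calE(\mu,R) \sim \begin{cases} M_{R}(\mu), & s \neq \tfrac{1}{2}, \\ M_{R}(\mu)\log R, & s = \tfrac{1}{2}. \end{cases} \]
\end{thm}

The proof in \cite{O} expands $g$ in a Fourier series. Its upper bounds use uniform estimates for Bessel functions of large order, together with results of \cite{BCSV}. Its lower bound for $s = 1/2$ uses Airy-type asymptotics, a Littlewood-Paley decomposition of $\mu$, and an average over the radius. None of these is needed here. Expanding a square leads to integrals of $e^{2\pi i R(x - y) \cdot \xi}$ over $\xi \in S^{1}$, and the phase has two stationary points, $\pm (x - y)/|x - y|$. For the upper bound, the circle is cut so that neither point remains, which gives enough decay for Schur's test. For the lower bound, it is cut so that exactly one remains, which makes the kernel essentially positive.

Several ingredients are standard. Bounding such a kernel in absolute value goes back at least to Mattila \cite{M}, and already gives the upper bound for $s \leq 1/2$; see \cite{BGT,EP} for related arguments about eigenfunctions. Zhao and Zhao \cite{ZZ} treat general Frostman measures, and show in particular that a suitably chosen $1/2$-regular measure in the plane attains the logarithm at every scale. The test function in Section \ref{lower} is a dual form of the Knapp example, which \cite{O} uses for $s > 1/2$. Finally, it is usual to decompose an oscillatory integral operator dyadically around the set where its phase degenerates, here $\{x \cdot \xi = 0\}$; see \cite{PS,GS}. The observation in Section \ref{upper} is that one sharp cut along this set suffices. No result from these papers is used in the proof.

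\section{The upper bounds}\label{upper}

\begin{proof}[Proof of Proposition \ref{constants}] Let $R^{-1} \leq \alpha \leq R^{-2/3}$ and $t = \alpha^{2}R$, so that $t^{2} \leq \alpha \leq t$. Every $\alpha \times t$ rectangle lies in a disc of radius $t$, and has measure $\lesssim t^{s}$. Conversely, for $x \in \spt \mu$, the arc $S^{1} \cap B(x,t/2)$ stays within $t^{2}/8$ of the tangent at $x$, so it fits in such a rectangle. Hence $M_{R}(\mu) \sim \max_{\alpha} \alpha^{2s - 1}R^{s}$, and the maximum is attained at an endpoint. \end{proof}

By duality, $\calE(\mu,R) = R\|A\|^{2}$, where $A \colon L^{2}(\mu) \to L^{2}(\sigma)$ is the operator
\[ Af(\xi) := \int e^{2\pi i R x \cdot \xi} f(x) \, d\mu(x). \]
In view of Proposition \ref{constants}, Theorem \ref{main} says that $\|A\|^{2} \sim W$, where
\begin{equation}\label{W} W := R^{-1/2}\int_{R^{-1}}^{R^{-1/3}} t^{s - 3/2} \, dt \sim \begin{cases} R^{-s}, & s < \tfrac{1}{2}, \\ R^{-1/2}\log R, & s = \tfrac{1}{2}, \\ R^{-(1 + s)/3}, & s > \tfrac{1}{2}. \end{cases} \end{equation}
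Both inequalities rest on the following textbook case of stationary phase.

\begin{lemma}\label{fresnel} Uniformly for $r > 0$ and $0 < \beta \leq 3\pi/4$,
\[ F(r,\beta) := \int_{0}^{\beta} e^{ir\cos \theta} \, d\theta = \sqrt{\frac{\pi}{2r}} \, e^{i(r - \pi/4)} + O\Big(\frac{1}{r\beta}\Big). \]
\end{lemma}

\begin{proof} Substitute $v = 2\sin(\theta/2)$. Then $\cos \theta = 1 - v^{2}/2$ and $d\theta = (1 + vh(v)) \, dv$ with $h$ smooth on $(-2,2)$. The new endpoint $b$ satisfies $\beta \sim b \leq 2\sin(3\pi/8) < 2$, and
\[ e^{-ir}F(r,\beta) = \int_{0}^{\infty} e^{-irv^{2}/2} \, dv - \int_{b}^{\infty} e^{-irv^{2}/2} \, dv + \int_{0}^{b} h(v) \, v e^{-irv^{2}/2} \, dv. \]
The first term is Fresnel's integral, and equals $\sqrt{\pi/(2r)} \, e^{-i\pi/4}$. Since $ve^{-irv^{2}/2} = \frac{i}{r}\frac{d}{dv}e^{-irv^{2}/2}$, one integration by parts shows that the other two are $O(1/(rb))$ and $O(1/r)$. \end{proof}

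\begin{proof}[Proof of the upper bounds in Theorem \ref{main}] Put
\[ A_{\pm}f(\xi) := \int_{\{x \,:\, \pm x \cdot \xi > 0\}} e^{2\pi i R x \cdot \xi} f(x) \, d\mu(x). \]
As $\mu$ has at most countably many atoms, $Af = A_{+}f + A_{-}f$ holds $\sigma$-almost everywhere. Also $|A_{-}f(\xi)| = |A_{+}\bar{f}(-\xi)|$, so $\|A\| \leq 2\|A_{+}\|$. Expanding the square,
\[ \|A_{+}f\|_{L^{2}(\sigma)}^{2} = \iint K(x,y) f(x)\overline{f(y)} \, d\mu(x) \, d\mu(y), \]
where
\[ K(x,y) := \int_{\{\xi \,:\, x \cdot \xi > 0, \ y \cdot \xi > 0\}} e^{2\pi i R(x - y) \cdot \xi} \, d\sigma(\xi). \]
The key estimate is
\begin{equation}\label{kernel} |K(x,y)| \lesssim k(|x - y|), \qquad k(t) := \min\Big\{1, \frac{1}{(Rt)^{1/2}}, \frac{1}{Rt^{2}}\Big\}. \end{equation}

Clearly $|K| \leq \pi$. For distinct $x,y \in S^{1}$, choose orthonormal coordinates in which $x = (\sin \beta,\cos \beta)$ and $y = (-\sin \beta,\cos \beta)$ with $0 < \beta \leq \pi/2$, so that $|x - y| = 2\sin \beta \sim \beta$. If $\xi = (\cos \theta,\sin \theta)$, then $x \cdot \xi = \sin(\theta + \beta)$ and $y \cdot \xi = \sin(\theta - \beta)$. Both are positive precisely when $\beta < \theta < \pi - \beta$, modulo $2\pi$. Thus, with $r = 2\pi R|x - y|$,
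\[ K(x,y) = \int_{\beta}^{\pi - \beta} e^{ir\cos \theta} \, d\theta = 2\Rea\big[F(r,\pi/2) - F(r,\beta)\big]. \]
The main terms from Lemma \ref{fresnel} cancel, leaving $|K(x,y)| \lesssim (r\beta)^{-1} \sim (R|x - y|^{2})^{-1}$. Moreover, $|F(r,\gamma)| \lesssim r^{-1/2}$ for all $0 < \gamma \leq \pi/2$: this is trivial if $\gamma \leq r^{-1/2}$, and follows from the lemma otherwise. This proves \eqref{kernel}.

Now apply Schur's test, that is, use $2|f(x)f(y)| \leq |f(x)|^{2} + |f(y)|^{2}$:
\begin{equation}\label{schur} \|A\|^{2} \lesssim \sup_{x \in S^{1}} \int k(|x - y|) \, d\mu(y) = \sup_{x \in S^{1}} \int_{0}^{\infty} \mu(B(x,t)) \, |k'(t)| \, dt. \end{equation}
The function $k$ equals $1$ up to $t = R^{-1}$, then $(Rt)^{-1/2}$ up to $t = R^{-1/3}$, and $(Rt^{2})^{-1}$ afterwards. Since $\mu(B(x,t)) \lesssim t^{s}$, it follows that
\[ \|A\|^{2} \lesssim W + R^{-1}\int_{R^{-1/3}}^{\infty} t^{s - 3} \, dt \lesssim W + R^{-(1 + s)/3} \lesssim W. \qedhere \]
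\end{proof}

\begin{remark} Inequality \eqref{schur} holds for every finite measure on $S^{1}$, and it also yields \eqref{bcsv}. Indeed, covering arcs by rectangles gives $\mu(B(x,t)) \lesssim M_{R}(\mu)(t/R)^{1/2}$ for $R^{-1} \leq t \leq R^{-1/3}$, and $\mu(B(x,t)) \lesssim M_{R}(\mu) \, tR^{-1/3}$ for larger $t$. The two ranges contribute $\lesssim R^{-1}M_{R}(\mu)\log R$ and $\lesssim R^{-1}M_{R}(\mu)$ to \eqref{schur}. \end{remark}

\section{The lower bounds}\label{lower}

It remains to prove that $\|A\|^{2} \gtrsim W$. After a rotation, assume that $x_{0} := (0,1) \in \spt \mu$.

\subsection{The cases $s \geq \tfrac{1}{2}$} Let $e := (1,0)$ and $\delta := cR^{-1/3}$, where $0 < c < 1$ is a small absolute constant. The test function is
\[ f(x) := e^{-2\pi i R x \cdot e}\chi_{J}(x), \qquad J := S^{1} \cap B(x_{0},2\delta). \]
Integrate $|Af|^{2}$ over the half-circle centred at $e$ only, and expand the square:
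\begin{equation}\label{test} \|A\|^{2}\mu(J) \geq \int_{\{\xi \cdot e > 0\}} |Af|^{2} \, d\sigma = \int_{J}\int_{J} H(x,y) \, d\mu(y) \, d\mu(x), \end{equation}
where
\[ H(x,y) := \Rea \int_{\{\xi \cdot e > 0\}} e^{2\pi i R(x - y) \cdot (\xi - e)} \, d\sigma(\xi) = H(y,x). \]

Let $x,y \in J$ be distinct. The chord between them is perpendicular to $x + y$, so it makes an angle $O(\delta)$ with the horizontal. After exchanging $x$ and $y$ if necessary,
\[ 2\pi R(x - y) = r(\cos \omega,\sin \omega), \qquad 0 < r \lesssim R\delta, \quad |\omega| \lesssim \delta. \]
In particular $r(1 - \cos \omega) \lesssim R\delta^{3} = c^{3}$. Fix $c$ so small that $|\omega| \leq \pi/4$ and $0 \leq r(1 - \cos \omega) \leq \pi/2$ for all such pairs. Lemma \ref{fresnel} then gives
\begin{align*} H(x,y) & = \Rea\Big( e^{-ir\cos \omega}\big[F(r,\tfrac{\pi}{2} + \omega) + F(r,\tfrac{\pi}{2} - \omega)\big] \Big) \\
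& = \sqrt{\frac{2\pi}{r}}\cos\Big(r(1 - \cos \omega) - \frac{\pi}{4}\Big) + O\Big(\frac{1}{r}\Big) \geq \sqrt{\frac{\pi}{r}} - O\Big(\frac{1}{r}\Big). \end{align*}
Hence $H(x,y) \geq \frac{1}{2}(R|x - y|)^{-1/2}$ whenever $|x - y| \geq C/R$, for an absolute constant $C$. Since $H \geq -\pi$ everywhere, the function $k$ from \eqref{kernel} satisfies
\begin{equation}\label{positive} H(x,y) \geq \tfrac{1}{2}k(|x - y|) - 4\chi_{\{|x - y| < C/R\}}, \qquad x,y \in J. \end{equation}

The integral of the last term over $J \times J$ is $O(R^{-s}\mu(J))$. As for the first term, if $x \in \spt \mu \cap B(x_{0},\delta)$, then $S^{1} \cap B(x,\delta) \subset J$, so
\[ \int_{J} k(|x - y|) \, d\mu(y) \geq \int_{R^{-1}}^{\delta} \mu(B(x,t)) \, |k'(t)| \, dt \gtrsim R^{-1/2}\int_{R^{-1}}^{\delta} t^{s - 3/2} \, dt \sim W. \]
These points $x$ form a set of measure $\sim \delta^{s} \sim \mu(J)$, and $k \geq 0$. Inserting \eqref{positive} in \eqref{test} and dividing by $\mu(J)$, one obtains
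\[ W \lesssim \|A\|^{2} + R^{-s}. \]
For $s \geq 1/2$, \eqref{W} shows that $R^{-s} = o(W)$ as $R \to \infty$. Therefore $\|A\|^{2} \gtrsim W$ for all large $R$.

\subsection{The case $s < \tfrac{1}{2}$} Here it is enough to focus the wave at $x_{0}$. Take $g(\xi) = e^{2\pi i R x_{0} \cdot \xi}$, so that $\|g\|_{L^{2}(\sigma)}^{2} = 2\pi$. For $|x - x_{0}| \leq 1/(6R)$,
\[ \Rea \widehat{g d\sigma}(Rx) = \int_{S^{1}} \cos(2\pi R(x - x_{0}) \cdot \xi) \, d\sigma(\xi) \geq \pi. \]
Consequently $\|A\|^{2} \gtrsim \mu(B(x_{0},1/(6R))) \sim R^{-s} \sim W$, and Theorem \ref{main} is proved. \qed

\end{document}
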